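# An elementary proof of power loss for the Mizohata–Takeuchi conjecture on $C^k$ hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cairo and Zhang proved that every compact $C^k$ hypersurface in $\mathbb R^n$ has arbitrarily small $C^k$ perturbations on which the local Mizohata–Takeuchi estimate fails by a factor $R^{\frac{n-1}{n-1+k}-\varepsilon}$. We give a short, self-contained proof of this theorem and of its extension to higher codimension. The weight is a product of Fejér kernels with independent random frequencies, and the proof uses no geometry of numbers. An optional last section reduces the error $R^\varepsilon$ to $\exp(C\sqrt{\log R})$, improving the best known bound.

## 1. Introduction

Let $\Sigma\subset\mathbb R^n$ be a compact $m$-dimensional $C^1$ submanifold, possibly with boundary, with surface measure $\sigma$. Write $e(t)=e^{2\pi it}$ and $\hat w(\xi)=\int w(x)e(-x\cdot\xi)\,dx$. Set
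$$
\mathcal Ef(x)=\int_\Sigma f(\xi)e(x\cdot\xi)\,d\sigma(\xi),\qquad X_lw=\sup_{\Pi}\int_\Pi w,
$$
where $\Pi$ runs over affine $l$-planes. Define
$$
\mathcal C_l(\Sigma,R)=\sup_{f,w}\frac{\int|\mathcal Ef|^2w}{\|f\|_{L^2(\Sigma)}^2\,X_lw}.
$$
The supremum is over nonzero $f\in L^2(\Sigma)$ and nonzero continuous $w\ge0$ supported in the closed ball $B_R$ about the origin. The local Mizohata–Takeuchi conjecture asserted that $\mathcal C_1(\Sigma,R)\lesssim_\varepsilon R^\varepsilon$ for $C^2$ hypersurfaces.

**Theorem 1 (Cairo–Zhang).** *Let $k\ge1$ and $1\le l,m\le n-1$ be integers, and put*
$$\alpha=\frac{lm}{m+k(n-m)}.$$
*Every compact $m$-dimensional $C^k$ submanifold $\Sigma\subset\mathbb R^n$ has arbitrarily small $C^k$ perturbations $\Sigma'$ such that*
$$
\mathcal C_l(\Sigma',R)\ge c_\varepsilon R^{\,n-m-l+\alpha-\varepsilon}\qquad\text{for all }R\ge1\text{ and }\varepsilon>0,
$$
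*where $c_\varepsilon>0$ is independent of $R$. In particular, for hypersurfaces and $l=1$,*
$$\mathcal C_1(\Sigma',R)\ge c_\varepsilon R^{\frac{n-1}{n-1+k}-\varepsilon}.$$

The last assertion is the main theorem of [CZ, Theorem 1.3], and the general case corresponds to [CZ, Theorem 5.1]. That paper takes $w\le1$ and uses unit neighbourhoods of lines or planes. This form follows from ours, since the quotient is unchanged when $w$ is multiplied by a constant, and the integral of $w$ over such a neighbourhood is $O(X_lw)$ by Fubini.

For $k\ge2$, small perturbations preserve positive definiteness of the second fundamental form, so the theorem produces strictly convex examples.

### Previous work

Cairo [C] disproved the original conjecture, with a logarithmic loss. Carbery, Iliopoulou and Wang [CIW] proved the upper bound $R^{\frac{n-1}{n+1}+\varepsilon}$ for strictly convex $C^2$ hypersurfaces with nonvanishing curvature. The hypersurface exponent in Theorem 1 is therefore sharp for $k=2$.

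I know of two proofs of the hypersurface theorem.

* Cairo and Zhang [CZ] project a randomly rotated copy of $\mathbb Z^N$. Their key tail bound for lattice points in a rotated convex body rests on estimates for intersections of randomly rotated boxes and on a count of sublattices by covolume.
* Gottlieb Fenves [GF] projects a Haar-random unimodular lattice. That proof uses Siegel's mean value theorem, Rogers' second moment formula, successive minima, and cusp volume estimates in $\mathrm{SL}_N(\mathbb R)/\mathrm{SL}_N(\mathbb Z)$. It gives the best previous error term, $\exp(O(\sqrt{\log R\log\log R}))$ in place of $R^\varepsilon$.

More recently, Cairo, Gottlieb Fenves, Kovač, Oliveira, Zakharov and Zhang [CGKOZZ] used number fields to obtain a power loss on every $C^{2,\beta}$ hypersurface that is curved somewhere. Their exponent is small, and their result does not give Theorem 1.

### What is new

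We replace the random lattice by a generalized arithmetic progression with *independent* generators. The hard step of both earlier proofs is to control the weight on all lines at once. With independent generators, this step becomes a union bound in which the generators are revealed one at a time (Lemma 1).

Sections 2–4 give the complete proof of Theorem 1. They use only union bounds, two terms of inclusion–exclusion, positivity of the Fejér kernel, and Cauchy–Schwarz.

Section 5, which is not needed for Theorem 1, removes the $\log\log R$ from the bound of [GF] and covers all $l,m$.

**Theorem 2.** *In Theorem 1, $\Sigma'$ can be chosen so that, for some $c,C>0$ and all $R\ge1$,*
$$
\mathcal C_l(\Sigma',R)\ge c\,R^{\,n-m-l+\alpha}\exp\big(-C\sqrt{\log R}\big).
$$

### Outline and credit

Take $l=1$ and $m=n-1$, as the reader may do throughout. A $C^k$ perturbation can move a cap of width $\delta$ by about $\delta^k$, sweeping out a region of volume $\delta^{n-1+k}$. Choose $\delta$ so that this volume is $1/R$. There are then about $R^\alpha$ regions.

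A random progression with nearly $R$ terms meets many of these regions, so the surface can be bent through nearly $R^\alpha$ of its points. The progression also has few points in each slab of width $1/R$, so the associated Fejér product has small line integrals.

This overall strategy is due to [CZ]: use a progression of high rank, bend the surface through it, and give each scale its own patch. Positive definite weights come from [C]. A second moment count of the regions that are met appears in [GF]. Bounding line integrals of a squared exponential sum by slab counts also appears in [CGKOZZ, §3].

Below, $c,C>0$ may change from line to line. They depend only on $n$, and in Section 4 also on $k$ and $\Sigma$. They never depend on the parameters $R,N,L,K$.

## 2. A random progression

Let $N,L$ be positive integers. Let $v_1,\dots,v_N$ be independent and uniformly distributed in $[0,1]^n$. Put
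$$
\xi_a=a_1v_1+\dots+a_Nv_N,\qquad A=\{-2L,\dots,2L\}^N,\qquad A_0=\{1,\dots,L\}^N.
$$
For an $l$-dimensional subspace $U\subset\mathbb R^n$ with orthogonal projection $\pi_U$, let
$$
Z(U,t)=\#\{a\in A:\ |\pi_U\xi_a|\le t\}.
$$
When $l=1$, this counts terms of the progression in a slab.

Suppose that $a\in\mathbb Z^N\setminus\{0\}$ has last nonzero coordinate $a_j$. Given $v_1,\dots,v_{j-1}$, the point $\xi_a$ is uniformly distributed in a cube of side $|a_j|\ge1$. So $\xi_a$ has density at most $1$, and $\pi_U\xi_a$ has density at most $C$ on $U$. Hence, for Borel sets $S$ and $t>0$,
$$
\mathbb P(\xi_a\in S)\le|S|,\qquad 
\mathbb P\big(|\pi_U\xi_a|\le t\ \big|\ v_1,\dots,v_{j-1}\big)\le Ct^l. \tag{1}
$$

Set $D=3n^2$.

**Lemma 1.** *For all large $R$ one can choose $N$, $L$ and a number $K$, with $K=R^{o(1)}$ as $R\to\infty$, such that*
$$
2^N\le K,\qquad L\le K,\qquad R^l/K\le L^N\le R^l, \tag{2}
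$$
*and, for each fixed $U$,*
$$
\mathbb P\big(Z(U,2/R)>K\big)\le R^{-D}. \tag{3}
$$

*Proof.* Fix $\varepsilon\in(0,1)$. It suffices to obtain $K=R^{2\varepsilon}$ for all $R\ge R_0(\varepsilon)$, since we can then let $\varepsilon$ tend to $0$ slowly with $R$.

Fix integers $p>D/\varepsilon$ and $N>pl/\varepsilon$, and put $L=\lfloor R^{(l-\varepsilon)/N}\rfloor$. Then $L^p\le R^\varepsilon$, and (2) holds for large $R$.

Call an index $j$ *bad* if some $b\in A-A$ with last nonzero coordinate $b_j$ satisfies $|\pi_U\xi_b|\le4/R$. This event depends only on $v_1,\dots,v_j$. By (1) and a union bound over $b$, its probability given $v_1,\dots,v_{j-1}$ is at most
$$C(9L)^NR^{-l}\le C9^NR^{-\varepsilon}.$$
By successive conditioning, the probability that at least $p$ indices are bad is at most
$$\binom Np\big(C9^NR^{-\varepsilon}\big)^p.$$
Since $p\varepsilon>D$, this is at most $R^{-D}$ for large $R$.

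If two distinct vectors are counted by $Z(U,2/R)$, then the last index at which they differ is bad. So each counted vector is determined by its bad coordinates. When fewer than $p$ indices are bad, it follows that
$$Z(U,2/R)\le(5L)^p\le5^pR^\varepsilon\le K$$
for large $R$. ∎

From now on $R$ is large and $N,L,K$ are as in Lemma 1. We use only (2), (3) and $K=R^{o(1)}$.

**Lemma 2.** *Let $S_1,\dots,S_M\subset[-1,1]^n$ be Borel sets, each of measure $R^{-l}$. There exist $v_1,\dots,v_N\in[0,1]^n$ and $\tau\in\mathbb R^n$ such that:*

*(i) $Z(U,1/R)\le K$ for every $l$-dimensional subspace $U$;*

*(ii) the progression $\Xi=\{\tau+\xi_a:a\in A_0\}$ meets at least $K^{-C}M$ of the sets $S_i$.*

*How large $R$ must be does not depend on $M$ or on the sets.*

*Proof.* The projections $\pi_U$ lie in the unit ball of the $n\times n$ matrices with the operator norm. By comparing volumes, a maximal $R^{-2}$-separated family of them has at most $(3R^2)^{n^2}$ members. Let $\mathcal G$ be the event that $Z(U',2/R)\le K$ for every $\pi_{U'}$ in this family. By (3),
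$$\mathbb P(\mathcal G^c)\le(3/R)^{n^2}\le1/R.$$
For $a\in A$ we have $|\xi_a|\le2\sqrt n\,NL\le R$. Thus $\|\pi_U-\pi_{U'}\|\le R^{-2}$ implies $Z(U,1/R)\le Z(U',2/R)$, and (i) holds on $\mathcal G$.

Choose $\tau$ uniformly in $Q=[-2NL,2NL]^n$, independently of the $v_j$. Fix $S=S_i$, and for $a\in A_0$ let $E_a$ be the event $\tau+\xi_a\in S$. We always have $S-\xi_a\subset Q$, so $\mathbb P(E_a)=|S|/|Q|$. For $a\ne b$, the substitution $y=\tau+\xi_a$ and (1) give
$$
\mathbb P(E_a\cap E_b)=\frac1{|Q|}\int_S\mathbb P(y+\xi_{b-a}\in S)\,dy\le\frac{|S|^2}{|Q|}.
$$
By (2), the number $\lambda=L^N|S|$ lies in $[1/K,1]$. Inclusion–exclusion yields
$$
\mathbb P(\Xi\cap S\neq\emptyset)\ge\sum_a\mathbb P(E_a)-\frac12\sum_{a\ne b}\mathbb P(E_a\cap E_b)\ge\frac{\lambda-\lambda^2/2}{|Q|}\ge\frac1{2K|Q|}.
$$
Let $Y\in[0,1]$ be the proportion of the sets $S_i$ that $\Xi$ meets. Since $|Q|\le K^C=R^{o(1)}$,
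$$
\mathbb E[Y1_{\mathcal G}]\ge\frac1{2K|Q|}-\frac1R\ge K^{-C}.
$$
So some outcome satisfies both (i) and (ii). ∎

## 3. The weight

**Lemma 3.** *Let $\Xi$ be given by Lemma 2. Let $\Gamma\subset\mathbb R^n$ be any compact $C^1$ submanifold, and let $\Omega$ be the set of points of $\Gamma$ within distance $1/(6R)$ of $\Xi$. Then*
$$
\mathcal C_l(\Gamma,R)\ge cK^{-4}R^{n-l}\sigma(\Omega).
$$

*Proof.* We may assume $\sigma(\Omega)>0$. Take the Fejér kernel
$$
F(t)=\frac1{2L}\Big|\sum_{r=1}^{2L}e(rt)\Big|^2=\sum_{|r|\le2L}\Big(1-\frac{|r|}{2L}\Big)e(rt),
$$
and form the nonnegative function
$$
P(x)=\prod_{j=1}^NF(v_j\cdot x)=\sum_{a\in A}c_a\,e(\xi_a\cdot x).
$$
Here $c_a=\prod_j(1-|a_j|/(2L))\in[0,1]$, and $c_a\ge2^{-N}\ge1/K$ for $a\in A_0$.

Let $\psi=1_{B_{1/2}}*1_{B_{1/2}}$. It is continuous, $0\le\psi\le1_{B_1}$, and $\hat\psi\ge0$. Also $\hat\psi\ge\frac12\int\psi$ on $B_{1/6}$, because $\cos t\ge\frac12$ for $|t|\le\pi/3$. Our weight is
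$$w(x)=\psi(x/R)P(x).$$

*Plane integrals.* Fix a Schwartz function $\Phi\ge0$ on $\mathbb R^l$ such that $\Phi\ge1$ on the unit ball and $\hat\Phi$ is supported in the unit ball. For example, take $\Phi=4|\hat\beta|^2$, where $\beta$ is a smooth probability density supported in $B_{1/6}$.

Write a given $l$-plane as $x_0+U$ with $x_0\perp U$, and identify $U$ isometrically with $\mathbb R^l$. Since $P\ge0$,
$$
\int_{x_0+U}w\le\int_U\Phi(s/R)P(x_0+s)\,ds=R^l\sum_{a\in A}c_a\,e(\xi_a\cdot x_0)\,\hat\Phi(-R\pi_U\xi_a).
$$
By Lemma 2(i), at most $K$ terms are nonzero. Therefore
$$
X_lw\le CKR^l,\qquad\text{and by Fubini}\qquad\int w\le CKR^n. \tag{4}
$$

*The extension operator.* We have
$$\hat w(\xi)=R^n\sum_{a\in A}c_a\hat\psi\big(R(\xi-\xi_a)\big),$$
and every term is nonnegative. Keeping a single term shows that $\hat w(\xi-\tau)\ge cR^n/K$ for each $\xi\in\Omega$. Take $f=1_\Omega$. By Fubini and Cauchy–Schwarz,
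$$
\frac{cR^n}K\sigma(\Omega)\le\int_\Omega\hat w(\xi-\tau)\,d\sigma(\xi)=\int\overline{\mathcal Ef(x)}\,e(\tau\cdot x)w(x)\,dx\le\Big(\int w\Big)^{1/2}\Big(\int|\mathcal Ef|^2w\Big)^{1/2}.
$$
With (4), this gives $\int|\mathcal Ef|^2w\ge cK^{-3}R^n\sigma(\Omega)^2$. Divide by $\|f\|_2^2\,X_lw\le CKR^l\sigma(\Omega)$. ∎

*Remark.* Theorem 5.1 of [CZ] is phrased using the quotient of $\|\hat w\|^2_{L^2(\Gamma)}$ by $\|w\|_1$ times the maximal plane integral. The weight $(1+\cos(2\pi\tau\cdot x))w(x)$ gives the bound of Lemma 3 for that quotient too. Indeed, it is at most $2w$, and its Fourier transform is at least $\frac12\hat w(\xi-\tau)$.

## 4. Bending the surface: proof of Theorem 1

Rigid motions do not change $\mathcal C_l$. So we may assume that, near the origin, $\Sigma$ coincides with the graph of a $C^k$ map $h$ from a neighbourhood of $0\in\mathbb R^m$ to $\mathbb R^{n-m}$, with $h(0)=0$. For each large integer $\nu$, we treat the scale $R=2^\nu$ over the cube
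$$Q_\nu=\Big(\frac1{\nu+1},\frac1\nu\Big)^m.$$
These cubes are disjoint and shrink to the origin.

**One scale.** Define $\delta>0$ by
$$
\delta^m\,(\delta^k/\nu^2)^{n-m}=R^{-l}.
$$
Since $\alpha/m<1$, we have
$$R^{-1}\le R^{-\alpha/m}\le\delta\le\nu^2R^{-\alpha/m}.$$
For large $\nu$, the cube $Q_\nu$ thus contains $M$ disjoint open cubes of side $3\delta$, where
$$M\ge c(\nu^2\delta)^{-m}\ge c\nu^{-4m}R^\alpha.$$
Let $q_1,\dots,q_M$ be the concentric cubes of side $\delta$, and put
$$
S_i=\big\{(y,h(y)+t):\ y\in q_i,\ t\in[0,\delta^k/\nu^2]^{n-m}\big\}.
$$
Each $S_i$ has measure $R^{-l}$ by Fubini, and lies in $[-1,1]^n$ when $\nu$ is large.

Lemma 2 gives a progression $\Xi_\nu$, a set $I_\nu$ of at least $K^{-C}M$ indices, and points
$$z_i=(y_i,h(y_i)+t_i)\in\Xi_\nu\cap S_i\qquad(i\in I_\nu).$$
Fix a smooth function $\chi$, compactly supported in the open unit ball of $\mathbb R^m$, with $\chi(0)=1$. Define
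$$
g_\nu(y)=\sum_{i\in I_\nu}t_i\,\chi\Big(\frac{y-y_i}\delta\Big).
$$
The open balls $B(y_i,\delta)$ are disjoint and lie in $Q_\nu$. So $g_\nu$ is supported in $Q_\nu$, and $g_\nu(y_i)=t_i$. Since $|t_i|\le C\delta^k/\nu^2$ and $\delta\le1$, we also have $\|g_\nu\|_{C^k}\le C/\nu^2$.

**All scales.** For large $\nu_0$, the series $g=\sum_{\nu\ge\nu_0}g_\nu$ converges in $C^k$. Its sum is supported in $[0,1/\nu_0]^m$ and satisfies $\|g\|_{C^k}\le C/\nu_0$. Obtain $\Sigma'$ from $\Sigma$ by replacing the graph of $h$ near the origin with the graph of $h+g$. Taking $\nu_0$ large makes this $C^k$ perturbation as small as we wish.

Let $R=2^\nu$ with $\nu\ge\nu_0$. On $Q_\nu$ we have $g=g_\nu$, so $\Sigma'$ passes through all the points $z_i$ chosen at this scale.

Apply Lemma 3 to $\Xi_\nu$ and $\Gamma=\Sigma'$. Since $h+g$ is Lipschitz near the origin, $\Omega$ contains its graph over each ball $B(y_i,c/R)$, for some $c\in(0,1)$. These balls are disjoint because $\delta\ge1/R$. Hence $\sigma(\Omega)\ge c|I_\nu|R^{-m}$, and
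$$
\mathcal C_l(\Sigma',R)\ge c\,(K\log R)^{-C}R^{\,n-m-l+\alpha}\qquad(R=2^\nu,\ \nu\ge\nu_0). \tag{5}
$$
Since $K=R^{o(1)}$, this is the required bound at these scales, for every $\varepsilon>0$.

Finally, $\mathcal C_l(\Sigma',R)$ is nondecreasing in $R$. It is positive at $R=1$, as one sees from $f=1$ and $w=\psi$. So the bound extends to every $R\ge1$ after decreasing $c_\varepsilon$. ∎

## 5. A sharper error term: proof of Theorem 2

By (5) and the paragraph after it, it suffices to prove Lemma 1 with $K\le\exp(C\sqrt{\log R})$.

We combine a packing bound with a union bound over linearly independent integer vectors. The packing bound is a crude form of the successive minima estimate of Henk [He], which is used in [GF]. Union bounds of this kind occur in work of Green [Gr] and Hunter [Hu] on van der Waerden numbers. Both steps are proved here.

Let $N$ be the largest integer with $2^{N^2+5N}\le R^l$, and put
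$$L=2^N,\qquad K=5^{2DN}.$$
Then $R^l<2^{N^2+7N+6}$. For large $R$, (2) holds and $K\le\exp(C\sqrt{\log R})$. It remains to prove (3) for a fixed $U$.

**Packing.** Define a random norm on $\mathbb R^N$ by
$$
\|a\|=\max\Big(\frac{|a|_\infty}{2L},\ \frac R2|\pi_U\xi_a|\Big).
$$
For integers $s\ge1$, let
$$G_s=\{a\in\mathbb Z^N:\|a\|\le2^{1-s}\},\qquad r_s=\dim\operatorname{span}G_s.$$
Then $|G_1|=Z(U,2/R)$. Every $a\in G_s$ satisfies $|a|_\infty\le2^{N+2-s}$, so $G_{N+3}=\{0\}$.

Take a maximal subset of $G_s$ whose mutual distances exceed $2^{-s}$. In the span of $G_s$, the balls of radius $2^{-s-1}$ about its points are disjoint and lie in a ball of radius $5\cdot2^{-s-1}$. So the subset has at most $5^{r_s}$ points. By maximality, the translates of $G_{s+1}$ by these points cover $G_s$. Thus $|G_s|\le5^{r_s}|G_{s+1}|$, and
$$
Z(U,2/R)\le5^T,\qquad T=r_1+\dots+r_{N+2}. \tag{6}
$$

**Linearly independent vectors.** For fixed linearly independent $a^1,\dots,a^r\in\mathbb Z^N$, we claim that
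$$
\mathbb P\big(|\pi_U\xi_{a^i}|\le2/R\text{ for all }i\big)\le(CR^{-l})^r. \tag{7}
$$
Choose a set $J$ of $r$ coordinates such that $\Delta=\det(a^i_j)_{i\le r,\,j\in J}$ is nonzero. Condition on the $v_j$ with $j\notin J$. The tuple $(\pi_Uv_j)_{j\in J}$ has density at most $C^r$ on $U^r$. The tuple $(\pi_U\xi_{a^i})_{i\le r}$ is its image under an affine map with Jacobian $|\Delta|^l\ge1$. So it too has density at most $C^r$, which proves (7).

**Union bound.** Fix a possible value of the sequence $(r_1,\dots,r_{N+2})$, with sum $T$. For $1\le i\le r_1$, let $s_i$ be the largest $s$ with $r_s\ge i$. The sequence is nonincreasing, so $\sum_is_i=T$.

If this sequence occurs, we can successively choose linearly independent vectors $a^i\in G_{s_i}$, because $r_{s_i}\ge i$. The bound $|a^i|_\infty\le2^{N+2-s_i}$ leaves at most $2^{N(N+4-s_i)}$ possibilities for $a^i$. By (7), the sequence occurs with probability at most
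$$
\prod_{i=1}^{r_1}\Big(CR^{-l}\,2^{N(N+4-s_i)}\Big)\le\prod_{i=1}^{r_1}\Big(C2^{-N}\,2^{-Ns_i}\Big)\le2^{-NT}
$$
for large $R$.

There are $\binom{2N+2}{N}\le4^{N+1}$ nonincreasing sequences of length $N+2$ in $\{0,\dots,N\}$. By (6),
$$
\mathbb P\big(Z(U,2/R)>K\big)\le\mathbb P(T>2DN)\le4^{N+1}2^{-2DN^2}\le R^{-D}
$$
for large $R$, since $R<2^{N^2+7N+6}$. This proves (3), and with it Theorem 2. ∎

## References

[C] H. Cairo, *A counterexample to the Mizohata–Takeuchi conjecture*, arXiv:2502.06137 (2025).

[CGKOZZ] H. Cairo, I. Gottlieb Fenves, V. Kovač, I. Oliveira, D. Zakharov and R. Zhang, *Power loss for the local Mizohata–Takeuchi estimate on smooth hypersurfaces*, arXiv:2611.22465 (2026).

[CZ] H. Cairo and R. Zhang, *Power loss for the Mizohata–Takeuchi conjecture on $C^k$ convex hypersurfaces*, arXiv:2512.08064 (2025).

[CIW] A. Carbery, M. Iliopoulou and H. Wang, *Some sharp inequalities of Mizohata–Takeuchi-type*, Rev. Mat. Iberoam. 40 (2024), 1387–1418.

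[GF] I. Gottlieb Fenves, *Cusp excursions, lattice points on manifolds, and the Mizohata–Takeuchi conjecture*, arXiv:2606.27020 (2026).

[Gr] B. Green, *New lower bounds for van der Waerden numbers*, arXiv:2102.01543 (2021).

[He] M. Henk, *Successive minima and lattice points*, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002), 377–384.

[Hu] Z. Hunter, *Improved lower bounds for van der Waerden numbers*, arXiv:2111.01099 (2021).
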